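\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Metric Reduction and the Koszul Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Y.~Wang's theorem that the Bismut connections of a generalized Riemannian quotient are projections of those on the original manifold. The proof is one substitution in the Koszul formula, written for a non-symmetric tensor $g+B$. A second substitution gives Wang's curvature formula. A third shows that his sufficient condition for a Hamiltonian generalized K\"ahler quotient to carry generalized holomorphic bundles is always satisfied, so that the computation behind his line bundles over $\mathbb{C}P^2$ can be omitted.
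\end{abstract}

\end{frontmatter}

\section{Introduction}

The reduction theory of Bursztyn, Cavalcanti and Gualtieri \cite{BCG1,Ca} starts from a manifold $M$ with a metric $g$, a closed 3-form $H$ and an extended action of a group $G$. It produces a metric $\tilde g$ and a closed 3-form $\tilde H$ on $M_{red}=M/G$. Both manifolds then have Bismut connections, $\nabla^\pm$ and $\tilde\nabla^\pm$, and $M$ has two horizontal distributions $\tau_\pm$. Write $X^\pm$ for the lifts to $\tau_\pm$ of a vector field $X$ on $M_{red}$. The main theorem of Wang \cite[Thm.~4.1]{W} says that
\[(\tilde\nabla^-_XY)^-\ \text{ is the orthogonal projection of }\ \nabla^-_{X^+}Y^-\ \text{ to }\ \tau_-.\]

The proof in \cite{W}, also given in \cite{W1}, passes through the reduced Courant bracket. It uses the reduction theorem of \cite{BCG1}, a model of the reduced Courant algebroid and its metric splitting inside $TM\oplus T^*M$ \cite[\S~3]{W}, and the Hitchin--Gualtieri formula for $\nabla^\pm$ on both manifolds. As the model is not closed under the bracket, a correction term must then be separated off.

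Our proof needs none of these steps. There is a 2-form $B$ for which $\tau_+$ and $\tau_-$ are the left and right orthogonal complements of the orbits with respect to the single bilinear form $\beta=g+B$. When the Koszul formula is written with $\beta$, its arguments suitably ordered, it descends to the quotient term by term. Courant algebroids are needed only to check that our $\tilde g$ and $\tilde H$ are the usual ones, and that check is a single $B$-transform.

The model for this argument is O'Neill's proof for Riemannian submersions \cite{ON}. The form $B$ and the resulting description of $\tilde H$ are due to Cavalcanti \cite{Ca}; see also \cite[\S~3.2]{BCG2} and \cite[Prop.~1]{SS}. The Koszul formula we use is an invariant version of the expression, familiar from $\sigma$-models, of the Christoffel symbols with torsion through derivatives of $g+B$. We prove what we need of these facts. Our contribution is the observation that this formula is adapted to the mixed lifts $(X^+,Y^-,Z^-)$.

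The same formula shortens the principal application in \cite{W}. For a Hamiltonian generalized K\"ahler quotient, \cite[Lemma~7.1, Thm.~7.2]{W} shows that the associated vector bundles are generalized holomorphic under a tangency condition, which is then verified on $\mathbb{C}P^2$ by computing Courant brackets. Wang later obtained generalized holomorphic structures for \emph{strong} Hamiltonian actions, a class containing the Hamiltonian circle actions, by complexifying the action \cite[Thm.~6.9]{W2}. We show in a few lines that the tangency condition holds for every Hamiltonian action. This appears to be new.

In \S~\ref{bas} we fix conventions and prove the Koszul formula. The reduced data are constructed in \S~\ref{red}. The main theorem (Thm.~\ref{main}) and the curvature formula (Thm.~\ref{curv}) are proved in \S~\ref{bis}. The application to generalized holomorphic structures occupies \S~\ref{ghs}.

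\section{Basics of Bismut connections}\label{bas}

Let $g$ be a Riemannian metric on $M$, with Levi-Civita connection $\nabla$, and let $H$ be a closed 3-form. The Bismut connections are the metric connections defined by
\[g(\nabla^\pm_XY,Z)=g(\nabla_XY,Z)\pm\tfrac12H(X,Y,Z).\]

\begin{lemma}\label{koszul}
Let $B$ be any 2-form and put $\beta=g+B$. For all vector fields $X,Y,Z$,
\begin{equation}\label{kos}
\begin{split}
2g(\nabla^-_XY,Z)={}&X\beta(Z,Y)+Y\beta(X,Z)-Z\beta(X,Y)\\
&+\beta([X,Y],Z)-\beta([X,Z],Y)-\beta(X,[Y,Z])\\
&-(H-dB)(X,Y,Z).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
The first six terms on the right are linear in $\beta$. With $g$ in place of $\beta$ they are Koszul's expression for $2g(\nabla_XY,Z)$. With $B$ in place of $\beta$ they are the usual expression for $-dB(X,Y,Z)$.
\end{proof}

The order of the arguments matters: \emph{each occurrence of $\beta$ has $X$ in its first slot, or has $Y$ or $Z$ in its second slot.}

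We recall how $(g,H)$ appears in generalized geometry \cite{Gu0}. The bundle $\mathbb{T}M=TM\oplus T^*M$ has the pairing $\langle X+\xi,Y+\eta\rangle=\xi(Y)+\eta(X)$ and the Courant bracket
\[[X+\xi,Y+\eta]_H=[X,Y]+\mathcal{L}_X\eta-\iota_Yd\xi+\iota_Y\iota_XH.\]
The subbundles $V_\pm=\{X\pm g(X)\}$ are the eigenbundles of a generalized metric. An exact Courant algebroid with a generalized metric takes this form in exactly one isotropic splitting, its \emph{metric splitting}. The $B$-transform $e^B(X+\xi)=X+\xi+\iota_XB$ preserves the pairing and carries $[\cdot,\cdot]_H$ to $[\cdot,\cdot]_{H-dB}$.

\section{Extended actions and the reduced metric}\label{red}

Let a compact connected Lie group $G$ act freely on $M$, with quotient map $q:M\to M_{red}$. Let $V_a$ be the fundamental vector fields of a basis of its Lie algebra $\mathfrak g$, and let $\iota_a$ be contraction with $V_a$. Repeated indices are summed. As in \cite{W}, we are given an isotropic trivially extended action $V_a+\xi_a$ preserving the generalized metric. In the metric splitting this means that $g$ and $H$ are invariant, that $\xi:\mathfrak g\to\Omega^1(M)$ is equivariant, and that
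\begin{equation}\label{ext}
\xi_a(V_b)+\xi_b(V_a)=0,\qquad \iota_aH=d\xi_a.
\end{equation}

Put $V_a^\pm=V_a\pm g^{-1}\xi_a$ and $\xi_a^\pm=g(V_a^\pm)$. Let $k_\pm$ be the span of the $V_a^\pm$, and $\tau_\pm$ its $g$-orthogonal complement. By Eq.~(\ref{ext}) we may define
\[K_{ab}=\xi_a^-(V_b)=\xi_b^+(V_a),\qquad T_{ab}=g(V_a^+,V_b^+)=g(V_a^-,V_b^-).\]
The matrix $(K_{ab})$ is invertible, since its symmetric part $g(V_a,V_b)$ is positive definite. Hence $\tau_\pm$ are invariant complements to the vertical bundle. Moreover the $V_a^-$ are independent, so $(T_{ab})$ is invertible too. We write $(K^{ab})$ and $(T^{ab})$ for the inverse matrices.

From now on $X,Y,Z,W$ are vector fields on $M_{red}$, and $X^\pm$ is the invariant lift of $X$ to $\tau_\pm$. Functions on $M_{red}$ are identified with their pull-backs.

Since $\tau_+$ is complementary to the vertical bundle and $\xi_a(V_b)$ is skew, there is a unique 2-form $B$ with
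\[\iota_aB=-\xi_a,\qquad B(\tau_+,\tau_+)=0.\]
By uniqueness it is invariant. Therefore $\iota_a(H-dB)=d\xi_a+d\iota_aB=0$, and $H-dB$ is basic. Define $\tilde g$ and $\tilde H$ on $M_{red}$ by
\begin{equation}\label{data}
\tilde g(X,Y)=g(X^+,Y^+),\qquad q^*\tilde H=H-dB.
\end{equation}
The bilinear form $\beta=g+B$ satisfies
\begin{equation}\label{vert}
\beta(\cdot,V_a)=\xi_a^+,\qquad \beta(V_a,\cdot)=\xi_a^-.
\end{equation}

\begin{lemma}\label{descend}
For every $U\in TM$,
\begin{equation}\label{des}
\beta(X^+,U)=\tilde g(X,q_*U),\qquad \beta(U,Y^-)=\tilde g(q_*U,Y).
\end{equation}
In particular $g(X^-,Y^-)=\tilde g(X,Y)$.
\end{lemma}
\begin{proof}
By Eq.~(\ref{vert}), both sides of each identity vanish for vertical $U$, so we may take $U\in\tau_+$. The first identity then holds because $B$ vanishes on $\tau_+$, and the second becomes a case of the first. For the last claim, take $U=X^-$ in the second identity and symmetrize.
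\end{proof}

In \cite{Ca,W} the reduced data are defined as follows. Let $K\subset\mathbb TM$ be spanned by the $V_a+\xi_a$. The bundle $E_{red}=(K^\perp/K)/G$ inherits the pairing and bracket of invariant sections of $K^\perp$, and the images of $V_\pm\cap K^\perp$ are the eigenbundles of its generalized metric. The next statement serves only to match the two definitions.

\begin{proposition}[cf.\ \cite{Ca}]\label{same}
The metric and the 3-form of $E_{red}$ in its metric splitting are $\tilde g$ and $\tilde H$.
\end{proposition}
\begin{proof}
Apply $e^B$. The twisting form becomes $q^*\tilde H$, the bundle $K$ becomes the vertical bundle, and $K^\perp$ becomes $TM\oplus q^*T^*M_{red}$. By naturality of Lie brackets, $d$ and contraction, the map $U+q^*\eta\mapsto q_*U+\eta$ on invariant sections identifies $E_{red}$ with $(\mathbb TM_{red},[\cdot,\cdot]_{\tilde H})$.

The bundles $V_\pm\cap K^\perp$ consist of the elements $X^\pm\pm g(X^\pm)$. The transform $e^B$ sends these to $X^++\beta(X^+,\cdot)$ and $X^--\beta(\cdot,X^-)$, which descend to $X\pm\tilde g(X)$ by Eq.~(\ref{des}). So this identification is the metric splitting.
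\end{proof}

\section{Reduction of the Bismut connections}\label{bis}

Let $\tilde\nabla^\pm$ be the Bismut connections of $(M_{red},\tilde g,\tilde H)$.

\begin{theorem}[{\cite[Thm.~4.1]{W}}]\label{main}
The lift $(\tilde\nabla^-_XY)^-$ is the projection of $\nabla^-_{X^+}Y^-$ to $\tau_-$ along $k_-$. Explicitly,
\begin{equation}\label{formula}
(\tilde\nabla^-_XY)^-=\nabla^-_{X^+}Y^-+T^{ab}g(Y^-,\nabla^-_{X^+}V_b^-)V_a^-.
\end{equation}
The same holds with the labels $+$ and $-$ interchanged.
\end{theorem}
\begin{proof}
Substitute $(X^+,Y^-,Z^-)$ in Eq.~(\ref{kos}). Every $\beta$ has a $\tau_+$-lift in its first slot or a $\tau_-$-lift in its second, so Eq.~(\ref{des}) applies to all six terms. Since $q_*$ preserves brackets of invariant vector fields,
\begin{align*}
2g(\nabla^-_{X^+}Y^-,Z^-)={}&X\tilde g(Z,Y)+Y\tilde g(X,Z)-Z\tilde g(X,Y)\\
&+\tilde g([X,Y],Z)-\tilde g([X,Z],Y)-\tilde g(X,[Y,Z])\\
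&-\tilde H(X,Y,Z).
\end{align*}
By the ordinary Koszul formula the right side is $2\tilde g(\tilde\nabla^-_XY,Z)$, which equals $2g((\tilde\nabla^-_XY)^-,Z^-)$. This proves the first assertion. Eq.~(\ref{formula}) follows because $g(Y^-,V_b^-)=0$, so that the $k_-$-component of $\nabla^-_{X^+}Y^-$ is
\begin{equation}\label{second}
S(X,Y):=T^{ab}g(\nabla^-_{X^+}Y^-,V_b^-)V_a^-=-T^{ab}g(Y^-,\nabla^-_{X^+}V_b^-)V_a^-.
\end{equation}

For $\nabla^+$, use Eq.~(\ref{kos}) with $(-H,-B)$ in place of $(H,B)$. This transposes $\beta$, and so interchanges the two lifts in Eq.~(\ref{des}).
\end{proof}

This completes the proof of the main theorem. The remaining results come from putting a vertical field in Eq.~(\ref{kos}), that is, from the triples $(V_a,Y^-,Z^-)$ and $(X^+,Y^-,V_a)$. In both cases the three derivative terms vanish, by Eq.~(\ref{vert}) and invariance. The 3-form term vanishes since $H-dB$ is basic, and $V_a$ commutes with the lifts. One term is left in each case:
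\begin{align}
2g(\nabla^-_{V_a}Y^-,Z^-)&=-\xi_a^-([Y^-,Z^-])=d\xi_a^-(Y^-,Z^-),\label{v1}\\
2g(\nabla^-_{X^+}Y^-,V_a)&=\xi_a^+([X^+,Y^-]).\label{v2}
\end{align}
The first identity relates the curvatures $R^-$ of $\nabla^-$ and $\tilde R^-$ of $\tilde\nabla^-$.

\begin{theorem}[{\cite[Thm.~4.3]{W}}]\label{curv}
We have
\begin{align*}
\tilde g(\tilde R^-(X,Y)Z,W)={}&g(R^-(X^+,Y^+)Z^-,W^-)\\
&-\tfrac12K^{ab}\,d\xi_a^+(X^+,Y^+)\,d\xi_b^-(Z^-,W^-)\\
&+T^{ab}g(Z^-,\nabla^-_{Y^+}V_a^-)\,g(W^-,\nabla^-_{X^+}V_b^-)\\
&-T^{ab}g(Z^-,\nabla^-_{X^+}V_a^-)\,g(W^-,\nabla^-_{Y^+}V_b^-).
\end{align*}
\end{theorem}
\begin{proof}
Let $D$ be the connection on $\tau_-$ obtained by projecting $\nabla^-$ orthogonally. Write $[X^+,Y^+]=[X,Y]^+-\Omega^bV_b$. Applying $\xi_a^+$ gives $\Omega^b=K^{ab}d\xi_a^+(X^+,Y^+)$. By Thm.~\ref{main}, $D_{X^+}Z^-=(\tilde\nabla^-_XZ)^-$, and hence
\[(\tilde R^-(X,Y)Z)^-=R^D(X^+,Y^+)Z^--\Omega^bD_{V_b}Z^-.\]
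Pair this with $W^-$. The last term is given by Eq.~(\ref{v1}). By the Gauss equation for the subbundle $\tau_-$, the first term on the right gives
\[g(R^-(X^+,Y^+)Z^-,W^-)+g(S(Y,Z),S(X,W))-g(S(X,Z),S(Y,W)).\]
Now insert Eq.~(\ref{second}).
\end{proof}

\section{Generalized holomorphic structures on Hamiltonian quotients}\label{ghs}

Let $\mathcal M$ be a generalized K\"ahler manifold, with metric $\breve g$ and Bismut connections $\breve\nabla^\pm$. We use the following description \cite{Gu0}. There are two $\breve g$-orthogonal complex structures $J_\pm$ with $\breve\nabla^\pm J_\pm=0$. The bundles
\[L_\pm=\{U\pm\breve g(U)\mid U\in T^\pm_{0,1}\mathcal M\}\]
are involutive. The generalized complex structures $\mathbb J_1$ and $\mathbb J_2$ have the isotropic, involutive $\sqrt{-1}$-eigenbundles $L_1=L_+\oplus L_-$ and $L_2=L_+\oplus\bar L_-$.

Suppose that an isotropic trivially extended $G$-action $V_a+\xi_a$ preserves this structure and is \emph{Hamiltonian}: there is an equivariant map $\mu:\mathcal M\to\mathfrak g^*$ with $\mathbb J_2(V_a+\xi_a)=d\mu_a$. Then $V_a+\xi_a-\sqrt{-1}\,d\mu_a$ lies in $L_2$, so it is orthogonal to $L_+$ and its conjugate is orthogonal to $L_-$. With $\xi_a^\pm=\breve g(V_a)\pm\xi_a$, this says
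\begin{equation}\label{ham}
\xi_a^\pm(U)=\sqrt{-1}\,d\mu_a(U),\qquad U\in T_{0,1}^\pm\mathcal M.
\end{equation}

Assume that $G$ acts freely on $M=\mu^{-1}(0)$. The $d\mu_a$ are then independent along $M$, and pulling back the data to $M$ puts us in the setting of \S~\ref{red}. The Bismut connections of $M$ are the tangential parts of $\breve\nabla^\pm$, because this is true of the Levi-Civita connection and $H$ is a pull-back. By Eq.~(\ref{ham}), $J_\pm$ preserves $\tau_\pm$, and
\begin{equation}\label{cr}
\tau_\pm^{0,1}=T^\pm_{0,1}\mathcal M|_M\cap(TM\otimes\mathbb C).
\end{equation}
The quotient $M_{red}$ is generalized K\"ahler, with data $\tilde g$, $\tilde H$ and the complex structures induced by $J_\pm|_{\tau_\pm}$ \cite{LT,Ca}.

In \cite[Thm.~7.2]{W}, the first identity below is a hypothesis. The second, which is the vanishing of Wang's \emph{relative curvature} on these arguments, is the conclusion.

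\begin{theorem}\label{auto}
For all $X\in\Gamma(T_{0,1}^+M_{red})$ and $Y\in\Gamma(T^-_{0,1}M_{red})$,
\[d\mu(\breve\nabla^-_{X^+}Y^-)=0,\qquad [X^+,Y^-]=(\tilde\nabla^-_XY)^--(\tilde\nabla^+_YX)^+.\]
\end{theorem}
\begin{proof}
Put $u=\breve\nabla^-_{X^+}Y^-$ and $w=\breve\nabla^+_{Y^-}X^+$. As $\breve\nabla^\pm J_\pm=0$, we have $u\in T_{0,1}^-\mathcal M$ and $w\in T_{0,1}^+\mathcal M$. The torsion terms cancel in the difference, so $u-w=[X^+,Y^-]$. This is tangent to $M$, whence $d\mu(u)=d\mu(w)$.

Since $2\breve g(V_a)=\xi_a^++\xi_a^-$, Eq.~(\ref{v2}) reads $(\xi_a^++\xi_a^-)(u)=\xi_a^+(u-w)$. Together with Eq.~(\ref{ham}), this gives
\[0=\xi_a^-(u)+\xi_a^+(w)=2\sqrt{-1}\,d\mu_a(u).\]
Thus $u$ and $w$ are tangent to $M$, and by Eq.~(\ref{cr}) they lie in $\tau_-^{0,1}$ and $\tau_+^{0,1}$ respectively. Thm.~\ref{main} now gives $u=(\tilde\nabla^-_XY)^-$ and $w=(\tilde\nabla^+_YX)^+$.
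\end{proof}

Let $\tilde L_1=\tilde L_+\oplus\tilde L_-$ be the first generalized complex structure of $M_{red}$. Define a linear lifting map $\ell$ on $\tilde L_1$ by $\ell(X\pm\tilde g(X))=X^\pm$ on $\tilde L_\pm$. Let $F$ be a complex vector bundle associated to $M\to M_{red}$, and view its sections as equivariant functions on $M$. Then $\bar\partial_As=\ell(A)s$ is the $\tilde L_1$-connection on $F$ considered in \cite[Lemma~7.1]{W}. By definition, it is a generalized holomorphic structure if it is flat.

\begin{corollary}\label{hol}
For every Hamiltonian action that is free on $\mu^{-1}(0)$, and every associated complex vector bundle $F$, the operator $\bar\partial$ is a generalized holomorphic structure.
\end{corollary}
\begin{proof}
It suffices to show that $\ell$ preserves brackets. For two sections of $\tilde L_+$, or two of $\tilde L_-$, this holds because $\tilde L_\pm$ is involutive and, by Eq.~(\ref{cr}), so is $\tau_\pm^{0,1}$.

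For the mixed case we use the Hitchin--Gualtieri formula \cite{Hi,Gu1}, which has played no part so far. It states that the $V_\pm$-component of $[X\mp\tilde g(X),Y\pm\tilde g(Y)]_{\tilde H}$ has tangent part $\tilde\nabla^\pm_XY$. The bracket is skew on $\tilde L_1$, so for $X,Y$ as in Thm.~\ref{auto},
\[\ell\big([X+\tilde g(X),Y-\tilde g(Y)]_{\tilde H}\big)=(\tilde\nabla^-_XY)^--(\tilde\nabla^+_YX)^+=[X^+,Y^-].\qedhere\]
\end{proof}

\noindent\emph{Remark}. The examples of \cite[\S~7]{W} come from $S^1$-invariant deformations of the flat K\"ahler structure near $S^5\subset\mathbb C^3$ that leave the symplectic structure $\mathbb J_2$ unchanged. The circle action therefore stays Hamiltonian. By Cor.~\ref{hol}, every line bundle associated to $S^5\to\mathbb CP^2$ is generalized holomorphic for every such deformation. This replaces the bracket computations in \S~7 and the appendix of \cite{W}.

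\end{document}
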